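\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Eigenvalues of Infinite Multiplicity]{Eigenvalues of Infinite Multiplicity on Non-Standard Pseudo-Riemannian Locally Symmetric Spaces}
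\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/H$ be an irreducible symmetric space which has discrete series and a compact standard quotient. We prove that every compact quotient $\Gamma\backslash X$, standard or not, has infinitely many joint $L^2$-eigenvalues of infinite multiplicity, and that these persist, with infinite multiplicity, under small deformations of $\Gamma$. When a compact Cartan subspace of $X$ has compact centralizer, we obtain one infinite set of such eigenvalues for all groups $\Gamma$ acting properly discontinuously. The remaining spaces are pseudo-hyperbolic spaces, for which we use generalized Poincar\'e series of wave packets in the Weil representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear semisimple Lie group without compact factors, $Z$ its center, and $H$ an open subgroup of the fixed group of an involution $\sigma\neq\mathrm{id}$. The Killing form makes $X=G/H$ a pseudo-Riemannian symmetric space. Its Laplacian belongs to the commutative algebra $\mathbb{D}(X)$ of $G$-invariant differential operators. Suppose that a discrete subgroup $\Gamma$ of $G$ acts properly discontinuously on $X$. We allow torsion, so that $X_\Gamma:=\Gamma\backslash X$ may be an orbifold. For a character $\lambda$ of $\mathbb{D}(X)$, put
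\begin{gather*}
L^2_\lambda(X_\Gamma):=\{f\in L^2(X_\Gamma)\mid Df=\lambda(D)f\text{ for all }D\in\mathbb{D}(X)\},\\
\NN_{X_\Gamma}(\lambda):=\dim_\C L^2_\lambda(X_\Gamma),
\end{gather*}
where the equations are read as equations of distributions on $X$. The characters with $\NN_{X_\Gamma}(\lambda)\neq0$ form the \emph{discrete spectrum} $\mathrm{Spec}_d(X_\Gamma)$.

On a compact Riemannian quotient, all the multiplicities $\NN_{X_\Gamma}(\lambda)$ are finite by ellipticity. This article is concerned with the question whether, in the non-Riemannian case, the eigenvalues which $X_\Gamma$ inherits from $X$ have infinite multiplicity.

We first review what is known. Take a $\sigma$-stable maximal compact subgroup $K$, and write $\mathfrak g=\mathfrak k+\mathfrak p=\mathfrak h+\mathfrak q$ for the two eigenspace decompositions. By Flensted-Jensen \cite{FJ} and Oshima--Matsuki \cite{OM}, $\mathrm{Spec}_d(X)$ is non-empty exactly when
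\begin{equation}\label{rank}
\rank G/H=\rank K/(K\cap H).
\end{equation}
Under \eqref{rank}, Kassel--Kobayashi \cite{KK16} proved that $\mathrm{Spec}_d(X_\Gamma)$ is infinite if $\Gamma$ is \emph{sharp}, by summing eigenfunctions on $X$ over $\Gamma$. All cocompact groups are sharp by Kassel--Tholozan \cite{KT}.

Much more can be said if $X_\Gamma$ is \emph{standard}, that is, if $\Gamma$ lies in a reductive subgroup $L$ acting properly on $X$, since the representation theory of $L$ is then available \cite{KKbook,MO}. In particular, Mehdi--Olbrich \cite{MO} recently showed that each integrable discrete series representation for $X$ yields an eigenvalue of infinite multiplicity on the compact standard quotients that they call of Type~I. However, there are many non-standard compact quotients, including some with $\Gamma$ Zariski dense \cite{Ka12,MST}. For these, the closest result in the literature is due to Kannaka \cite{Kan}. It says that on a compact anti-de Sitter $3$-manifold, the multiplicity of the eigenvalue $4m(m-1)$ tends to infinity with $m$.

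Assume \eqref{rank}, and let $\mathfrak t$ be a maximal abelian subspace of $\mathfrak k\cap\mathfrak q$. The Harish-Chandra isomorphism identifies characters of $\mathbb{D}(X)$ with Weyl group orbits in $\mathfrak t_\C^*$. We write $d(\lambda)$ for the minimum of $|\langle\lambda,\alpha^\vee\rangle|$ over the roots $\alpha$ of $\mathfrak t_\C$ in $\mathfrak g_\C$. Our first result is:

\begin{Theorem}\label{thmA}
Assume that \eqref{rank} holds and that the centralizer $Z_G(\mathfrak t)$ is compact. There is a constant $d_X$, depending only on $X$, with the following property. Let $\Gamma$ be any discrete subgroup of $G$ acting properly discontinuously on $X$. If $d(\lambda)>d_X$ and $L^2_\lambda(X)$ contains a non-zero $(\Gamma\cap Z)$-invariant function, then
\[
\NN_{X_\Gamma}(\lambda)=\infty .
\]
\end{Theorem}

The basic examples with non-compact $Z_G(\mathfrak t)$ are the pseudo-hyperbolic spaces. Let $p>q\geq2$ and $n:=p+q+1$, and set
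\[
Q(x):=x_1^2+\dots+x_{q+1}^2-x_{q+2}^2-\dots-x_n^2,\qquad
\HH^{p,q}:=\{x\in\R^n\mid Q(x)=1\}.
\]
The form $-Q$ induces a metric of signature $(p,q)$ on $\HH^{p,q}$. The algebra $\mathbb{D}(\HH^{p,q})$ is generated by the Laplacian, so we regard its characters as numbers. For $\ell\in\mathbb N$, put
\[
\lambda_\ell:=\ell(\ell+n-2).
\]

For $\gamma\in\OO(Q)$, let $e^{\mu(\gamma)}\geq1$ be its $(q+1)$-st largest singular value. If $\mu(\gamma)>0$, then the $q+1$ longest axes of the image of the Euclidean unit ball under $\gamma$ span a maximal isotropic subspace $U(\gamma)$. Here ``isotropic'' means that $Q$ vanishes identically on the subspace. For a discrete subgroup $\Gamma$ of $\OO(Q)$, set
\[
\delta(\Gamma):=\inf\Big\{t>0\ \Big|\ \sum_{\gamma\in\Gamma}e^{-t\mu(\gamma)}<\infty\Big\}.
\]
If $\delta(\Gamma)<\infty$, then $\Gamma$ acts properly discontinuously on $\HH^{p,q}$ (see Lemma~\ref{expand}). In this case the limits of convergent sequences $U(\gamma_j)$, with $\gamma_j\in\Gamma$ distinct, are called the \emph{limit subspaces} of $\Gamma$.

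\begin{Theorem}\label{thmB}
Let $\Gamma$ be a discrete subgroup of $\OO(Q)$ with $\delta(\Gamma)<\infty$. Assume that some isotropic $2$-plane is contained in no limit subspace of $\Gamma$. Then
\[
\NN_{\Gamma\backslash\HH^{p,q}}(\lambda_\ell)=\infty
\]
for every integer $\ell>\delta(\Gamma)+n+2$, where we require $\ell\equiv p\pmod 2$ if $-1\in\Gamma$.
\end{Theorem}

\begin{Remark}\quad
\begin{enumerate}
\item Theorem~\ref{thmA} applies to the group manifold of any group $G$ as above with a compact Cartan subgroup, and to $\SU(2a,2b)/\mathrm{Sp}(a,b)$, $\SU(a,b)/\SO(a,b)$, $\mathrm{Sp}(a,\R)/\mathrm{GL}(a,\R)$ and $\SO_0(2,4k)/\UU(1,2k)$, among others. A version for non-symmetric homogeneous spaces is given in Theorem~\ref{general}.
\item Theorem~\ref{thmA} provides an infinite set of eigenvalues common to all quotients of $X$. Kassel--Kobayashi \cite{KK16} found such a universal set for the groups $\Gamma$ inside a fixed simple subgroup $L$ acting properly.
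\item The hypotheses of Theorem~\ref{thmB} hold for all groups which are Anosov with respect to maximal isotropic subspaces. In particular, they hold for all groups acting properly discontinuously and cocompactly on $\HH^{p,q}$, see Section~\ref{type2}.
\end{enumerate}
\end{Remark}

We turn to compact quotients and their deformations. Let $\mathcal R(\Gamma)\subset\operatorname{Hom}(\Gamma,G)$ be the set of injective homomorphisms whose image acts properly discontinuously on $X$, with the topology of pointwise convergence. The following notion combines the stable spectrum of \cite{KK16} with the stable multiplicities of \cite{Kan}.

\begin{Definition}
A subset $\Sigma$ of $\mathrm{Spec}_d(X_\Gamma)$ is \emph{stable with infinite multiplicity} if the inclusion $\Gamma\subset G$ has a neighborhood $\mathcal U$ in $\mathcal R(\Gamma)$ such that $\NN_{X_{\varphi(\Gamma)}}(\lambda)=\infty$ for all $\lambda\in\Sigma$ and all $\varphi\in\mathcal U$.
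\end{Definition}

We call $X$ irreducible if $G$ is simple or $X$ is the group manifold of a simple group.

\begin{Theorem}\label{thmC}
Let $X$ be irreducible, satisfy \eqref{rank}, and admit a compact standard quotient. Then for every compact quotient $X_\Gamma$, standard or not, some infinite subset of $\mathrm{Spec}_d(X)$ is contained in $\mathrm{Spec}_d(X_\Gamma)$ and is stable with infinite multiplicity.
\end{Theorem}

It has been conjectured that a symmetric space with a compact quotient also has a compact standard one \cite[Conjecture~3.3.10]{KY}. If so, Theorem~\ref{thmC} covers all compact quotients of irreducible symmetric spaces with discrete series. We point out two limitations. Unlike the theorem of \cite{MO}, our results concern sufficiently regular eigenvalues rather than all integrable ones. Also, we do not treat arbitrary groups $\Gamma$ when $Z_G(\mathfrak t)$ is non-compact.

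The proofs follow the scheme of Kannaka \cite{Kan}. One takes a family of eigenfunctions with a common eigenvalue, puts it in general position with respect to $\Gamma$, and deduces the linear independence of the Poincar\'e series from the dominance of the identity term. In \cite{Kan}, the eigenvalue has to grow with the size of the family. We keep the eigenvalue fixed and send the family to infinity instead. For Theorem~\ref{thmA} it escapes through the thick part of $\Gamma\backslash G/K$. For Theorem~\ref{thmB} it escapes in phase space, in the direction of an isotropic plane at which $\Gamma$ is not recurrent.

Section~\ref{prelim} collects the analytic and geometric tools. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Sections~\ref{secA}, \ref{secB} and~\ref{secC}, respectively.

\section{Preliminaries about Poincar\'e series and discrete series}\label{prelim}

\begin{Notation}\quad
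\begin{itemize}
\item For $g=k\exp Y$ with $k\in K$ and $Y\in\mathfrak p$, we put $\|g\|:=|Y|$. This is the distance from $K$ to $gK$ in the Riemannian symmetric space $G/K$.
\item Groups act on functions by $(gf)(x):=f(g^{-1}x)$.
\item The letters $C$ and $c$ denote positive constants which may change from line to line.
\end{itemize}
\end{Notation}

\subsection{Convergence of generalized Poincar\'e series}

In this subsection, $H$ may be any closed unimodular subgroup of $G$. Let $\Gamma$ act properly discontinuously on $X=G/H$. The generalized Poincar\'e series \cite{KK16} of a function $f$ on $X$ is
\[
f^\Gamma:=\sum_{\gamma\in\Gamma}\gamma f .
\]
We normalize the measure on $X_\Gamma$ by $\int_{X_\Gamma}f^\Gamma=\int_Xf$. For non-negative measurable functions, unfolding gives
\begin{equation}\label{unfold}
\langle f_1^\Gamma,f_2^\Gamma\rangle_{L^2(X_\Gamma)}=\sum_{\gamma\in\Gamma}\langle\gamma f_1,f_2\rangle_{L^2(X)}.
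\end{equation}
We say that $f$ is \emph{$\Gamma$-summable} if $|f|^\Gamma\in L^2(X_\Gamma)$. For such functions, \eqref{unfold} holds with absolute convergence. Moreover the series $f^\Gamma$ converges in $L^1_{\mathrm{loc}}(X)$, so it satisfies every invariant linear differential equation which $f$ satisfies. The same remarks apply to $\Gamma\subset\OO(Q)$ acting on $\HH^{p,q}$.

\begin{Lemma}\label{summable}
Let $f\in C_c(X)$ be $K$-invariant and $\beta\in L^1(G)$ be bi-$K$-invariant, both non-negative. Then all $G$-translates of $\beta*f:=\int_G\beta(g)\,gf\,dg$ are $\Gamma$-summable.
\end{Lemma}

\begin{proof}
After conjugating $\Gamma$, it suffices to treat $\beta*f$ itself. The function $F(g):=\langle gf,f\rangle$ is bounded and bi-$K$-invariant. Hence $\beta*F=F*\beta$, by Gelfand's theorem on the commutativity of convolution of bi-$K$-invariant functions. This gives
\begin{align*}
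\langle\gamma(\beta*f),\beta*f\rangle&=\iint F(b^{-1}\gamma a)\beta(a)\beta(b)\,da\,db\\
&=\iint F(\gamma ab^{-1})\beta(a)\beta(b)\,da\,db .
\end{align*}
For every $g\in G$ we have
\[
\sum_{\gamma\in\Gamma} F(\gamma g)=\int_X(gf)\,f^\Gamma\leq\|f\|_{L^1}\sup f^\Gamma,
\]
and the right-hand side is finite because $f^\Gamma\in C_c(X_\Gamma)$. By \eqref{unfold}, we conclude that $\|(\beta*f)^\Gamma\|^2\leq\|\beta\|_{L^1}^2\|f\|_{L^1}\sup f^\Gamma$.
\end{proof}

\subsection{Integrable discrete series}

We use the following consequence of the Schur orthogonality relations.

\begin{Fact}[see {\cite[Chapter~14]{Di}}]\label{projection}
Let $\pi$ be a square-integrable irreducible representation of a unimodular group $S$, of formal degree $\deg\pi$. Let $v$ be a unit vector such that $\phi(s):=\langle\pi(s)v,v\rangle$ is integrable. Then for any unitary representation $\pi'$ of $S$, the operator
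\[
\deg\pi\int_S\overline{\phi(s)}\,\pi'(s)\,ds
\]
is the orthogonal projection onto $\{\iota v\mid\iota\in\operatorname{Hom}_S(\pi,\pi')\}$.
\end{Fact}

Suppose that $\rank G=\rank K$. Let $\pi$ be a discrete series representation of $G$ with Harish-Chandra parameter $\Lambda$ and lowest $K$-type $\tau$. We use the positive system for which $\Lambda$ is dominant, and write $\rho$ for its half sum. Put
\[
d(\pi):=\min_{\alpha\text{ non-compact}}|\langle\Lambda,\alpha^\vee\rangle|\in\mathbb N,\qquad
\psi_\pi(g):=\frac1{\dim\tau}\sum_{a}\langle\pi(g)v_a,v_a\rangle,
\]
where $(v_a)$ is an orthonormal basis of $\tau$.

For a dominant integral weight $\nu$, equip the irreducible $\mathfrak g_\C$-module of highest weight $\nu$ with an inner product invariant under $\mathfrak k+\sqrt{-1}\,\mathfrak p$. Let $w_\nu$ be a unit highest weight vector, and set
\[
m_\nu(Y):=\langle e^Yw_\nu,w_\nu\rangle>0\qquad(Y\in\mathfrak p).
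\]
In the group case, Flensted-Jensen's integral formula reads as follows.

\begin{Fact}[\cite{FJ}, see also {\cite[Chapter~IX]{Kn}}]\label{FJformula}
Let $v_\tau$ be a unit highest weight vector of $\tau$. For $k\in K$ and $Y\in\mathfrak p$,
\[
\psi_\pi(k\exp Y)=\int_K\langle\pi(lkl^{-1})v_\tau,v_\tau\rangle\,m_{\Lambda+\rho}(\Ad(l)Y)^{-1}\,dl ,
\]
where $dl$ is the normalized Haar measure.
\end{Fact}

The next lemma is a variant of the uniform estimates of \cite{KK16}, in which $\Lambda$ is allowed to be close to the compact walls.

\begin{Lemma}\label{decay}
There is $a_G>0$, depending only on $G$, such that
\[
|\psi_\pi(g)|\leq\cosh(a_G\|g\|)^{-d(\pi)}\qquad\text{for all }g\in G.
\]
\end{Lemma}

\begin{proof}
The Cartan involution is the conjugation by an element of the compact Cartan subgroup, so $m_\nu(-Y)=m_\nu(Y)$. Since $Y$ acts as a self-adjoint operator and $t\mapsto\cosh\sqrt t$ is convex, Jensen's inequality gives
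\[
m_\nu(Y)=\langle\cosh(Y)w_\nu,w_\nu\rangle\geq\cosh|Yw_\nu|\geq1 .
\]
Let $\varpi$ be the sum of the fundamental weights attached to the non-compact simple roots. Every positive non-compact root $\alpha$ involves a non-compact simple root. Hence $\langle\varpi,\alpha^\vee\rangle>0$, and $\mathfrak g_{-\alpha}w_\varpi\neq0$. It follows that $Y\mapsto Yw_\varpi$ is injective on $\mathfrak p$. There are finitely many positive systems, so $|Yw_\varpi|\geq a_G|Y|$ with $a_G>0$ independent of $\pi$.

Now $m_{\nu+\nu'}=m_\nu m_{\nu'}$, and $\Lambda+\rho-d(\pi)\varpi$ is dominant integral. Therefore $m_{\Lambda+\rho}(Y)\geq\cosh(a_G|Y|)^{d(\pi)}$, and the lemma follows from Fact~\ref{FJformula}.
\end{proof}

We also need the description of the discrete series for a symmetric space.

\begin{Fact}[\cite{Ba,FJ,OM,Vo}]\label{discX}
Let $X$ be a symmetric space satisfying \eqref{rank}.
\begin{enumerate}
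\item Each $L^2_\lambda(X)$ is a finite sum of irreducible representations, and each of these has finite multiplicity in $L^2(X)$.
\item There are $\lambda$ with $d(\lambda)$ arbitrarily large such that $L^2_\lambda(X)$ contains a non-zero $Z$-invariant function.
\item The irreducible summands of $L^2_\lambda(X)$ are cohomologically induced from characters of $Z_G(\mathfrak t)$. If $Z_G(\mathfrak t)$ is compact and $d(\lambda)$ is large enough, they are discrete series representations of $G$ with Harish-Chandra parameters $\lambda'+\rho'$. Here $\lambda'$ is Weyl conjugate to $\lambda$, and $\rho'$ is a half sum of positive roots of $Z_G(\mathfrak t)$.
\end{enumerate}
\end{Fact}

\subsection{Injectivity radii in infinite volume}

Fix a norm on $\mathfrak g$ and a small $t_0>0$. For a discrete subgroup $\Gamma$ of $G$, let $I(\Gamma)$ be the supremum of those $t\leq t_0$ for which $\Gamma\cap\exp\{|Y|<t\}=\{e\}$. The Kazhdan--Margulis theorem has the following quantitative form.

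\begin{Fact}[Gelander--Levit--Margulis \cite{GLM}]\label{GLM}
There exist a probability measure $\nu$ on $G$, whose support is compact and generates $G$, and constants $\theta,b>0$ and $0<a<1$ such that
\[
\int_GI(g^{-1}\Gamma g)^{-\theta}\,d\nu(g)\leq a\,I(\Gamma)^{-\theta}+b
\]
for every discrete subgroup $\Gamma$ of $G$.
\end{Fact}

\begin{Proposition}\label{thick}
There is $\varepsilon_G>0$ with the following property. For every discrete subgroup $\Gamma$ of infinite covolume in $G$, there is an infinite sequence $g_1,g_2,\dots$ in $G$ such that
\[
\|g_i^{-1}\gamma g_j\|\geq\varepsilon_G
\]
for all $i$, $j$ and $\gamma\in\Gamma$, unless $i=j$ and $\gamma\in Z$.
\end{Proposition}

\begin{proof}
Replacing $\Gamma$ by $\Gamma Z$, we assume $Z\subset\Gamma$. Set $b':=1+b/(1-a)$ and
\[
\mathcal T:=\{\Gamma g\in\Gamma\backslash G\mid I(g^{-1}\Gamma g)^{-\theta}\leq2b'\}.
\]

We first show that $\mathcal T$ is not relatively compact. Consider the $\nu$-random walk on $\Gamma\backslash G$, with an initial density $f\in C_c(\Gamma\backslash G)$. Its density after $k$ steps is $P^kf$, where $Pf(x)=\int f(xg^{-1})\,d\nu(g)$. By Fact~\ref{GLM}, the expectation of $I^{-\theta}$ is at most $b'$ for large $k$. Hence $\int_{\mathcal T}P^kf\geq1/2$ for large $k$.

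On the other hand, $P$ is an average of unitary operators on $L^2(\Gamma\backslash G)$. By strict convexity, a $P$-fixed vector is fixed by the support of $\nu$. It is thus constant, and so it is zero since the volume is infinite. By the mean ergodic theorem, the Ces\`aro means of $P^kf$ tend to $0$ in $L^2$. Therefore $\mathcal T$ has infinite volume, and the claim follows.

Next we make the generic conjugation argument of \cite[Section~2.4]{Kan} uniform. There is an open neighborhood $V$ of $e$, depending only on $G$, such that $\Gamma':=g^{-1}\Gamma g$ meets $V$ trivially whenever $\Gamma g\in\mathcal T$. The non-central elements $\gamma\in\Gamma'$ with $\|\gamma\|\leq3$ then lie in the compact set
\[
\mathcal C:=\{\gamma\in G\mid\|\gamma\|\leq3\}\setminus ZV,
\]
and their number is at most a constant $N$ depending only on $G$.

Since $G$ has no compact factors, $\bigcap_{h\in G}hKh^{-1}=Z$. So for $\gamma\notin Z$, the set $\{h\mid h^{-1}\gamma h\in K\}$ is a proper analytic subset of $G$. Consequently the continuous function
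\[
(\gamma_1,\dots,\gamma_N)\longmapsto\max_{\|h\|\leq1}\ \min_i\|h^{-1}\gamma_ih\|
\]
is positive on $\mathcal C^N$. Let $\varepsilon_G\in(0,1]$ be a lower bound for it. If $\|\gamma\|>3$ and $\|h\|\leq1$, then $\|h^{-1}\gamma h\|\geq1$. Hence for each $\Gamma g\in\mathcal T$ there is $h$ with $\|h\|\leq1$ and $\|(gh)^{-1}\gamma gh\|\geq\varepsilon_G$ for all $\gamma\in\Gamma\setminus Z$.

Finally, choose a sequence in $\mathcal T$ whose images in $\Gamma\backslash G/K$ have mutual distances at least $3$, and modify each term by such an $h$.
\end{proof}

\subsection{Square-integrable eigenfunctions on pseudo-hyperbolic spaces}\label{weil}

We begin with two elementary inequalities. Here $|\cdot|$ and $\dist$ are Euclidean, while $\perp$ refers to the bilinear form $B$ of $Q$.

\begin{Lemma}\label{expand}
Let $\gamma\in\OO(Q)$.
\begin{enumerate}
\item If $\mu(\gamma)>0$, then $|\gamma x|\geq e^{\mu(\gamma)}\dist\big(x,U(\gamma^{-1})^\perp\big)$ for all $x\in\R^n$.
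\item We have $|x|\,|\gamma x|\geq e^{\mu(\gamma)}/2$ for all $x\in\HH^{p,q}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $E_\pm$ be spanned by the vectors $e_i\pm e_{q+1+i}$ for $1\leq i\leq q+1$, and let $E_0$ be spanned by the remaining basis vectors. By the Cartan decomposition, we may assume that $\gamma$ is trivial on $E_0$ and diagonal on $E_\pm$, with eigenvalues $e^{\pm\mu_i}$, where $\min_i\mu_i=\mu(\gamma)$. Write $x=x_++x_0+x_-$ accordingly. Then $|\gamma x|\geq e^{\mu(\gamma)}|x_+|$. This is (1), because $U(\gamma^{-1})^\perp=E_0+E_-$. If $Q(x)=1$, then $1\leq2|x_+||x_-|\leq2|x_+||x|$, which gives (2).
\end{proof}

We shall construct eigenfunctions from the Weil representation, whose relation to the discrete series of hyperboloids is due to Rallis--Schiffmann \cite{RS} and Howe \cite{Ho}. The standard facts on phase space used below can be found in \cite{Fo}.

Let $\mathcal P:=\R^n\otimes\R^2$ be the space of pairs $z=(z_1,z_2)$ of vectors. It carries the Euclidean norm and the symplectic form
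\[
\Omega(z,z'):=B(z_1,z_2')-B(z_2,z_1').
\]
We identify $\mathcal P$ isometrically with $T^*\R^n$ by $z\mapsto(z_1,B(z_2,\cdot))$. Let $T(z)$ be the Heisenberg translations on $L^2(\R^n)$, so that $T(z)T(z')=T(z+z')$ if $\Omega(z,z')=0$. Put
\[
\chi_0(x):=\pi^{-n/4}e^{-|x|^2/2},\qquad\chi_z:=T(z)\chi_0 .
\]
The Wigner function of $\chi_z$ is $y\mapsto\pi^{-n}e^{-|y-z|^2}$, and $\langle\chi_z,\chi_0\rangle=e^{-|z|^2/4}$.

Let $S$ be the double cover of $\mathrm{SL}(2,\R)$. It acts on $\mathcal P$ through the factor $\R^2$, and we write $|s|=|s^{-1}|\geq1$ for the operator norm of $s\in S$. The Weil representation $\omega$ of $S$ on $L^2(\R^n)$ commutes with $\OO(Q)$. It satisfies $\omega(s)T(z)\omega(s)^{-1}=T(sz)$.

For a linear map $M$ of $\mathcal P$, set
\[
\eta(M;z,z'):=\min_{y\in\mathcal P}\big(|y-z|^2+|My-z'|^2\big)^{1/2}.
\]
This is the distance from $(z,z')$ to the graph of $M$.

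\begin{Lemma}\label{gauss}
Let $\gamma\in\OO(Q)$, $s\in S$, $z,z'\in\mathcal P$ and $m\geq0$. Then
\begin{gather}
|\langle\gamma\,\omega(s)\chi_z,\chi_{z'}\rangle|\leq e^{-\eta(\gamma s;z,z')^2/2},\label{overlap}\\
|x|^m|\omega(s)\chi_z(x)|\leq C_m|s|^{m+n/2}(1+|z|)^m\qquad(x\in\R^n).\label{pointwise}
\end{gather}
\end{Lemma}

\begin{proof}
By Moyal's formula and the symplectic covariance of Wigner functions,
\[
|\langle\gamma\,\omega(s)\chi_z,\chi_{z'}\rangle|^2=(2/\pi)^n\int_{\mathcal P}e^{-|y-z|^2-|\gamma sy-z'|^2}\,dy .
\]
Completing the square, we see that this equals $e^{-\eta(\gamma s;z,z')^2}$ times its value at $z=z'=0$. That value is at most $1$, which proves \eqref{overlap}.

The Wigner function of $\omega(s)\chi_z$ is at most $\pi^{-n}e^{-|y-sz|^2/|s|^2}$. Integrating it over the second component of $y$, we get
\[
|\omega(s)\chi_z(x)|^2\leq|s|^ne^{-|x-x_s|^2/|s|^2},
\]
where $x_s$ is the first component of $sz$. Since $|x_s|\leq|s||z|$, this implies \eqref{pointwise}.
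\end{proof}

Let $\square$ be the flat Laplacian of $Q$ and $E$ the Euler operator on $\R^n$. The complexified Lie algebra of $S$ acts through the span of $Q$, $\square$ and $E+n/2$. The rotation subgroup acts by $e^{\sqrt{-1}t\mathcal H}$ with $\mathcal H:=(Q-\square)/2$, and the lowering operator is $\mathcal L:=\square+2E+n+Q$. A direct computation gives
\begin{equation}\label{conj}
e^{Q/2}\,\mathcal H\,e^{-Q/2}=E+\tfrac n2-\tfrac12\square,\qquad e^{Q/2}\,\mathcal L\,e^{-Q/2}=\square .
\end{equation}

Fix an integer $\ell>2$ and put $\kappa:=\ell+n/2$. Let $D_\kappa$ be the discrete series representation of $S$ with lowest weight $\kappa$, and $\phi$ the matrix coefficient of a unit lowest weight vector. Then $|\phi(s)|=\big((|s|+|s|^{-1})/2\big)^{-\kappa}$. The Haar measure of $\{|s|\leq t\}$ is $O(t^2)$, so
\begin{equation}\label{tail}
\int_{|s|\geq t}|\phi(s)|\,ds\leq Ct^{2-\kappa}\qquad(t\geq1).
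\end{equation}
Thus Fact~\ref{projection} provides the orthogonal projection
\[
\Pi:=\deg D_\kappa\int_S\overline{\phi(s)}\,\omega(s)\,ds ,
\]
which commutes with $\OO(Q)$. Since $e^{2\pi\sqrt{-1}\mathcal H}=(-1)^n=e^{2\pi\sqrt{-1}\kappa}$, the integrand descends to $\mathrm{SL}(2,\R)$.

\begin{Lemma}\label{restrict}
There is an $\OO(Q)$-equivariant linear isometry $\mathcal J$ from the image of $\Pi$ into $L^2_{\lambda_\ell}(\HH^{p,q})$. The functions in the image of $\mathcal J$ have parity $(-1)^{\ell+p}$. For $0\leq m<\ell-2$, we have
\begin{equation}\label{udecay}
|\mathcal J\Pi\chi_z(x)|\leq C(1+|z|)^m|x|^{-m}\qquad(z\in\mathcal P,\ x\in\HH^{p,q}).
\end{equation}
\end{Lemma}

\begin{proof}
If $f=\Pi f$, then $\mathcal Lf=0$ and $\mathcal Hf=\kappa f$ as distributions. By \eqref{conj}, the function $F:=e^{Q/2}f$ is homogeneous of degree $\ell$ and satisfies $\square F=0$. Since $e^{-Q/2}F$ is square-integrable, $F$ vanishes on $\{Q<0\}$. On $\{Q>0\}$ we may write
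\[
f(rx)=r^\ell e^{-r^2/2}u(x)\qquad(r>0,\ x\in\HH^{p,q}).
\]
Then $\|u\|$ is a fixed positive multiple of $\|f\|$, and we let $\mathcal Jf$ be $u$ divided by this constant. In these coordinates,
\[
r^2\square=(r\partial_r)^2+(n-2)r\partial_r-\square_{\HH^{p,q}},
\]
so $u$ has the eigenvalue $\lambda_\ell$.

The operator $e^{\pi\sqrt{-1}\mathcal H}$ is $(\sqrt{-1})^{q+1-p}$ times the action of $-1\in\OO(Q)$. It multiplies $f$ by $e^{\pi\sqrt{-1}\kappa}=(-1)^\ell(\sqrt{-1})^n$. This determines the parity.

Finally, $|\phi(s)||s|^{m+n/2}$ is integrable for $m<\ell-2$. By \eqref{pointwise}, $\Pi\chi_z$ is continuous and bounded by $C(1+|z|)^m|x|^{-m}$. As $\mathcal J\Pi\chi_z$ is a constant multiple of its restriction to $\HH^{p,q}$, we obtain \eqref{udecay}.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{secA}

We prove a more general statement, in which $G/H$ need not be symmetric.

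\begin{Theorem}\label{general}
There is a constant $d_G$, depending only on $G$, with the following property. Let $H$ be a closed, unimodular, non-compact subgroup of $G$, and let $\Gamma$ act properly discontinuously on $X=G/H$. Let $\pi$ be a discrete series representation of $G$ which embeds in $L^2(X)$, is trivial on $\Gamma\cap Z$, and satisfies $d(\pi)\geq d_G$.

Then there is an embedding $\iota\colon\pi\to L^2(X)$ such that the Poincar\'e series of the $\Gamma$-summable functions in its image span an infinite-dimensional subspace of $L^2(X_\Gamma)$. If $\pi$ has finite multiplicity in $L^2(X)$, this holds for every embedding.
\end{Theorem}

Let us first see that this implies Theorem~\ref{thmA}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The group $H$ is non-compact, because \eqref{rank} fails for $G/K$. Let $\pi$ be an irreducible summand of the space of $(\Gamma\cap Z)$-invariant functions in $L^2_\lambda(X)$. If $d(\lambda)$ is large, then $\pi$ is a discrete series representation of $G$ with parameter $\lambda'+\rho'$, by Fact~\ref{discX}(3). Since $Z_G(\mathfrak t)$ is compact, every non-compact root has a non-zero restriction to $\mathfrak t$. Hence $d(\pi)\geq c\,d(\lambda)-C$, with constants depending only on $X$.

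For $d(\lambda)$ large, Theorem~\ref{general} therefore applies. By Fact~\ref{discX}(1), it applies to the given embedding of $\pi$ in $L^2_\lambda(X)$. The resulting Poincar\'e series lie in $L^2_\lambda(X_\Gamma)$.
\end{proof}

For Theorem~\ref{general}, we translate the lowest $K$-type to the points given by Proposition~\ref{thick}. The identity term will then dominate a whole row of an infinite Gram matrix.

\begin{proof}[Proof of Theorem~\ref{general}]
The volume of balls in $G/K$ grows at most exponentially. So an $\varepsilon_G$-separated subset of $G/K$ has at most $C_0e^{C_0t}$ points in any ball of radius $t$, where $C_0$ depends only on $G$. We choose $d_G$ so large that $\beta(g):=\cosh(a_G\|g\|)^{-d_G}$ is integrable on $G$ and
\begin{equation}\label{choice}
\sum_{k=1}^\infty C_0e^{C_0(k+1)\varepsilon_G}\cosh(a_Gk\varepsilon_G)^{-d_G}\leq\frac12 .
\end{equation}
By Lemma~\ref{decay}, we have $|\psi_\pi|\leq\beta$.

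Take a unit vector $v\in\tau$. The operators $\tau(k)$ span $\operatorname{End}(\tau)$, so $\langle\pi(\cdot)v,v\rangle$ is a linear combination of right $K$-translates of $\psi_\pi$. It is thus bounded by a multiple of $\beta$. Let $P$ be the projection of $L^2(X)$ attached to $v$ by Fact~\ref{projection}. Then $P\neq0$, and $P(C_c(X))$ is dense in the image of $P$. Hence there is an isometric embedding $\iota$ with $\iota v=Pf$ for some $f\in C_c(X)$. If $\pi$ has finite multiplicity, the image of $P$ is finite-dimensional, and every embedding is of this form.

Let $(u_a)$ be an orthonormal basis of $\iota(\tau)$. Each $u_a$ is a linear combination of $K$-translates of $Pf$. So $|u_a|\leq\beta*f_0$ for some non-negative $K$-invariant $f_0\in C_c(X)$. By Lemma~\ref{summable}, all translates $gu_a$ are $\Gamma$-summable.

The non-compact group $H$ acts properly on $\Gamma\backslash G$ and preserves the measure. A compact set of positive measure thus has infinitely many disjoint translates, and $\Gamma$ has infinite covolume. Take $g_1,g_2,\dots$ as in Proposition~\ref{thick}, and put
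\[
\Theta_j:=\big((g_ju_a)^\Gamma\big)_a\in L^2(X_\Gamma)^{\oplus\dim\tau}.
\]
Let $J:=\Gamma\cap Z$. Since $\pi$ is trivial on $J$, formula \eqref{unfold} gives
\[
\frac{\langle\Theta_j,\Theta_i\rangle}{\#J\cdot\dim\tau}=\sum_{\gamma\in\Gamma/J}\psi_\pi(g_i^{-1}\gamma g_j).
\]

Fix $i$. As $j$ and $\gamma\in\Gamma/J$ vary, the points $g_i^{-1}\gamma g_jK$ are $\varepsilon_G$-separated. The pair $(j,\gamma)=(i,e)$ gives the origin and contributes $1$. By \eqref{choice}, the absolute values of all the other terms add up to at most $1/2$. So the Gram matrix of any finite number of the $\Theta_j$ is strictly diagonally dominant, and the $\Theta_j$ are linearly independent. Their components $(g_ju_a)^\Gamma$ therefore span an infinite-dimensional space.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{secB}

Throughout this section, $\Gamma$ and $\ell$ are as in Theorem~\ref{thmB}. We call an isotropic $2$-plane \emph{admissible} if it lies in no limit subspace of $\Gamma$.

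\begin{Proposition}\label{packets}
To each admissible plane $W$ one can attach $\Gamma$-summable functions $u_{W,R}\in L^2_{\lambda_\ell}(\HH^{p,q})$, $R\geq1$, of parity $(-1)^{\ell+p}$, so that the following hold for all admissible planes $W$ and $W'$.
\begin{enumerate}
\item $\|u_{W,R}\|\to1$ as $R\to\infty$.
\item $\langle\gamma u_{W,R},u_{W',R}\rangle\to0$ as $R\to\infty$, for each $\gamma\in\Gamma$ with $\gamma W\neq W'$.
\item $\displaystyle\sum_{\gamma\in\Gamma}\ \sup_{R\geq1}|\langle\gamma u_{W,R},u_{W',R}\rangle|<\infty$.
\end{enumerate}
\end{Proposition}

We deduce the theorem before constructing these functions.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The isotropic $2$-planes form a connected real analytic manifold, since $\SO(q+1)\times\SO(p)$ acts transitively on them. The set of limit subspaces is compact. Hence the admissible planes form an open subset, which is non-empty by assumption.

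An element of $\OO(Q)$ which preserves every isotropic $2$-plane preserves every isotropic line, and so equals $\pm1$. Thus the fixed set of any $\gamma\neq\pm1$ is a proper analytic subset. By Baire's theorem, uncountably many admissible planes have stabilizer $J:=\Gamma\cap\{\pm1\}$ in $\Gamma$. Given $N$, we choose such planes $W_1,\dots,W_N$ in distinct $\Gamma$-orbits.

By the assumption on $\ell$, the group $J$ fixes the functions $u_{W_i,R}$. Formula \eqref{unfold}, Proposition~\ref{packets} and dominated convergence now give
\[
\lim_{R\to\infty}\big\langle u_{W_i,R}^\Gamma,u_{W_j,R}^\Gamma\big\rangle=
\begin{cases}\#J&\text{if }i=j,\\0&\text{if }i\neq j.\end{cases}
\]
For large $R$, these $N$ elements of $L^2_{\lambda_\ell}(\Gamma\backslash\HH^{p,q})$ are linearly independent. As $N$ is arbitrary, the theorem follows.
\end{proof}

The discrete series for $\HH^{p,q}$ are not discrete series for the group, so the argument of Section~\ref{secA} is not available. We shall take for $u_{W,R}$ the projection of a Gaussian centered at $Rz$, where $z=(z_1,z_2)\in\mathcal P$ is a basis of $W$. What makes this work is that the bound \eqref{overlap} is uniform in $\gamma$.

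It is convenient to truncate the projection $\Pi$. Put
\[
A:=\Big(\int_{|s|\leq2}|\phi(s)|^2ds\Big)^{-1}\int_{|s|\leq2}\overline{\phi(s)}\,\omega(s)\,ds .
\]
Then $\Pi A=\Pi$. Indeed, it is enough to check this in $D_\kappa$. The domain of integration is invariant under rotations, so $A$ annihilates all weight vectors except the lowest one $v$, and $\langle Av,v\rangle=1$ for a unit $v$. We define
\[
f_{z,R}:=R^{3/2}A\chi_{Rz},\qquad v_{z,R}:=\Pi f_{z,R}=R^{3/2}\Pi\chi_{Rz}.
\]
In the rest of this section, constants may depend on $\ell$, $\Gamma$ and the chosen bases, but not on $R$, $t$ or $\gamma$.

\begin{Lemma}\label{norm}
Let $z$ be a basis of an isotropic $2$-plane. Then $\|f_{z,R}\|$ is bounded for $R\geq1$, and $\|v_{z,R}\|$ has a positive limit as $R\to\infty$.
\end{Lemma}

\begin{proof}
Let $s\in\mathrm{SL}(2,\R)$. As $z_1$ and $z_2$ are linearly independent, we have $|sz-z|\geq c|s-1|$. On the other hand, $|sz-z|\leq(1+|s|)\,\eta(s;z,z)$. So \eqref{overlap} gives
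\begin{equation}\label{near}
|\langle\omega(s)\chi_{Rz},\chi_{Rz}\rangle|\leq\exp\big(-cR^2\min\{1,|s-1|^2\}\big).
\end{equation}
Since $\dim S=3$, it follows that
\[
\|A\chi_{Rz}\|^2\leq C\int_{|s|\leq4}|\langle\omega(s)\chi_{Rz},\chi_{Rz}\rangle|\,ds\leq CR^{-3}.
\]
This is the first assertion.

Next, $\|v_{z,R}\|^2$ is a fixed positive multiple of
\[
R^3\int_{\mathrm{SL}(2,\R)}\overline{\phi(s)}\,\langle\omega(s)\chi_{Rz},\chi_{Rz}\rangle\,ds .
\]
By \eqref{near}, the part of this expression coming from outside a small neighborhood of the identity tends to $0$. Inside the neighborhood, write $s=\exp(Y/R)$ with $Y\in\mathfrak{sl}(2,\R)$. The plane is isotropic, so $\Omega(z,sz)=0$. Hence, for fixed $Y$,
\[
\langle\omega(s)\chi_{Rz},\chi_{Rz}\rangle=\langle T(R(sz-z))\,\omega(s)\chi_0,\chi_0\rangle\longrightarrow e^{-|Yz|^2/4}.
\]
By \eqref{near}, the integrand is dominated by $Ce^{-c|Y|^2}$. Therefore $\|v_{z,R}\|^2$ tends to a positive multiple of $\int e^{-|Yz|^2/4}\,dY$.
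\end{proof}

\begin{Lemma}\label{offdiag}
Let $z$ and $z'$ be bases of isotropic $2$-planes. For $\gamma\in\OO(Q)$ and $t\geq1$, put $\eta_t(\gamma):=\min_{|s|\leq4t}\eta(\gamma s;z,z')$. Then for all $R\geq1$,
\[
|\langle\gamma v_{z,R},v_{z',R}\rangle|\leq Ct^{2-\kappa}+CR^3e^{-R^2\eta_t(\gamma)^2/2}.
\]
\end{Lemma}

\begin{proof}
The orthogonal projection $\Pi$ commutes with $\gamma$, so
\[
\langle\gamma v_{z,R},v_{z',R}\rangle=\deg D_\kappa\int_S\overline{\phi(s)}\,\langle\gamma\,\omega(s)f_{z,R},f_{z',R}\rangle\,ds .
\]
The inner product under the integral is bounded by Lemma~\ref{norm}. By \eqref{tail}, the range $|s|\geq t$ contributes at most $Ct^{2-\kappa}$.

For $|s|\leq t$, we expand the two operators $A$. The inner product becomes $R^3$ times an integral, of bounded total mass, of the quantities
\[
\langle\gamma\,\omega(s_2^{-1}ss_1)\chi_{Rz},\chi_{Rz'}\rangle\qquad(|s_1|,|s_2|\leq2).
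\]
By \eqref{overlap}, each of them is at most $e^{-R^2\eta_t(\gamma)^2/2}$ in absolute value.
\end{proof}

Admissibility enters through the following lemma.

\begin{Lemma}\label{separate}
In Lemma~\ref{offdiag}, assume that $z$ spans an admissible plane $W$. Then there are $\varepsilon,c_0>0$ such that, for all but finitely many $\gamma\in\Gamma$, the number $t:=c_0e^{\mu(\gamma)}$ satisfies $t\geq1$ and $\eta_t(\gamma)\geq\varepsilon$.
\end{Lemma}

\begin{proof}
Let $U$ be a limit subspace. It is maximal isotropic, so every isotropic vector of $U^\perp$ lies in $U$. Since $W\not\subset U$, we get $W\not\subset U^\perp$. By compactness of the set of limit subspaces, there is $\varepsilon>0$ such that
\[
\dist\big(z,\,U(\gamma^{-1})^\perp\otimes\R^2\big)\geq2\varepsilon
\]
for all but finitely many $\gamma\in\Gamma$.

Take such a $\gamma$, and suppose that $\eta(\gamma s;z,z')<\varepsilon$. Then some $y\in\mathcal P$ satisfies $|y-z|<\varepsilon$ and $|\gamma sy-z'|<\varepsilon$. Applying Lemma~\ref{expand}(1) to both components of $y$, we obtain
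\[
\varepsilon e^{\mu(\gamma)}\leq|\gamma y|\leq|s|\,|\gamma sy|<|s|\,(|z'|+\varepsilon).
\]
So $|s|>4c_0e^{\mu(\gamma)}$, where $c_0:=\varepsilon/(4|z'|+4\varepsilon)$. Finally, $\mu(\gamma)\to\infty$ along $\Gamma$ because $\delta(\Gamma)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{packets}]
For each admissible plane $W$, choose a basis $z$ and set
\[
u_{W,R}:=\Big(\lim_{R'\to\infty}\|v_{z,R'}\|\Big)^{-1}\mathcal Jv_{z,R}.
\]
By Lemmas~\ref{restrict} and~\ref{norm}, this function has the required eigenvalue and parity, its norm is bounded, and (1) holds.

Let $z'$ be the basis chosen for $W'$. If $\gamma W\neq W'$, then $\gamma sz\neq z'$ for all $s\in S$. So $\eta_t(\gamma)>0$ for every $t$. Letting first $R\to\infty$ and then $t\to\infty$ in Lemma~\ref{offdiag}, we get (2).

Since $\ell>\delta(\Gamma)+n+2$, we can choose $b$ and $m$ with
\[
\delta(\Gamma)<b<m-n,\qquad m<\ell-2 .
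\]
On $\HH^{p,q}$ we have $|x|\geq1$, and the function $|x|^{-n}$ is integrable. Hence \eqref{udecay} and Lemma~\ref{expand}(2) give
\begin{equation}\label{crude}
\begin{split}
\big\langle\gamma|u_{W,R}|,|u_{W',R}|\big\rangle&\leq CR^{2m+3}\int_{\HH^{p,q}}|x|^{-m}|\gamma x|^{-m}dx\\
&\leq CR^{2m+3}e^{-(m-n)\mu(\gamma)}.
\end{split}
\end{equation}
For fixed $R$ this is summable over $\Gamma$. By \eqref{unfold}, the function $u_{W,R}$ is $\Gamma$-summable.

To prove (3), it suffices to show that, for all but finitely many $\gamma\in\Gamma$,
\begin{equation}\label{goal}
|\langle\gamma u_{W,R},u_{W',R}\rangle|\leq Ce^{-b\mu(\gamma)}\qquad\text{for all }R\geq1 .
\end{equation}
If $R^{2m+3}\leq e^{(m-n-b)\mu(\gamma)}$, this follows from \eqref{crude}. Otherwise $e^{b\mu(\gamma)}$ is at most a fixed power of $R$, and Lemmas~\ref{offdiag} and~\ref{separate} yield
\[
|\langle\gamma u_{W,R},u_{W',R}\rangle|\leq Ce^{-(\kappa-2)\mu(\gamma)}+CR^3e^{-\varepsilon^2R^2/2}\leq Ce^{-b\mu(\gamma)},
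\]
because $\kappa-2>b$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{secC}

We rely on the classification of the symmetric spaces with compact standard quotients.

\begin{Fact}[\cite{KY,MO,To}]\label{list}
Suppose that $G$ is simple, $H$ is non-compact, and $X$ has a compact standard quotient. Then $X$ is locally isomorphic to a space in the first column of the following table.
\end{Fact}

\begin{center}\small
\begin{tabular}{lccl}
\hline
$X$&$\rank X$&$\rank K/(K\cap H)$&$Z_G(\mathfrak t)$, locally, if \eqref{rank} holds\\
\hline
$\SU(2,2k)/\mathrm{Sp}(1,k)$&$k$&$k$&$\mathrm S(\UU(2)^{k+1})$\\
$\SU(2,2k)/\UU(1,2k)$&$1$&$1$&$\mathrm S(\UU(1)^2\times\UU(2k))$\\
$\SO(2,2k)/\UU(1,k)$&$\lceil k/2\rceil$&$\lfloor k/2\rfloor$&$\SO(2)\times\UU(2)^{k/2}$\\
$\SO(2,2k)/\SO(1,2k)$&$1$&$1$&$\SO(2)\times\SO(2k)$\\
$\SO(4,4k)/\SO(3,4k)$&$1$&$1$&$\SO(2)\times\SO(2,4k)$\\
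$\SO(8,8)/\SO(7,8)$&$1$&$1$&$\SO(2)\times\SO(6,8)$\\
$\SO(4,4)/\SO(4,1)\times\SO(3)$&$3$&$1$&\\
$\SO(4,3)/\SO(4,1)\times\SO(2)$&$2$&$1$&\\
$\SO(8,\C)/\SO(7,\C)$&$2$&$1$&\\
$\SO(8,\C)/\SO(7,1)$&$4$&$1$&\\
\hline
\end{tabular}
\end{center}

\medskip
The last column is read off from the eigenspaces of $\mathfrak t$ in the defining representation. For a group manifold satisfying \eqref{rank}, the group $Z_G(\mathfrak t)$ is a compact torus. Thus every $X$ in Theorem~\ref{thmC} is of one of two types:
\begin{itemize}
\item[(i)] $Z_G(\mathfrak t)$ is compact;
\item[(ii)] $X$ is locally isomorphic to $\HH^{4k,3}$ or $\HH^{8,7}$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thmC} for $X$ of type (i)}

Let $\Sigma$ be the set of $\lambda$ such that $d(\lambda)>d_X$ and $L^2_\lambda(X)$ contains a non-zero $Z$-invariant function. This set is infinite by Fact~\ref{discX}(2). By Theorem~\ref{thmA}, it is stable with infinite multiplicity, and one may take $\mathcal U=\mathcal R(\Gamma)$. \qed

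\subsection{Proof of Theorem~\ref{thmC} for $X$ of type (ii)}\label{type2}

The argument applies to any $X$ locally isomorphic to $\HH^{p,q}$ with $p>q\geq2$. The adjoint representation gives a homomorphism from $G$ to $\mathrm{PO}(Q):=\OO(Q)/\{\pm1\}$ with finite kernel, and an equivariant finite covering $X\to\HH^{p,q}/\{\pm1\}$. The function $\mu$ and the subspaces $U(\cdot)$ are well defined on $\mathrm{PO}(Q)$, hence on $G$.

The Cartan projection of $H$ is the set where $\mu$ vanishes. The sharpness theorem therefore takes the following form, in which $|\cdot|_\Gamma$ is a word length.

\begin{Fact}[Kassel--Tholozan {\cite[Theorem~1.5]{KT}}]\label{sharp}
If $\Gamma$ acts properly discontinuously and cocompactly on $X$, then $\Gamma$ is finitely generated, and there are $c,C>0$ such that $\mu(\gamma)\geq c|\gamma|_\Gamma-C$ for all $\gamma\in\Gamma$.
\end{Fact}

The $(q+2)$-nd singular value of an element of $\OO(Q)$ is at most $1$. So this inequality gives an exponential gap between two consecutive singular values. Such a gap characterizes Anosov representations \cite{BPS,KLP}, and we use their transversality and stability.

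\begin{Fact}[\cite{BPS,GW,KLP,La}]\label{anosov}
Let $\Gamma$ be finitely generated, and let $\varphi_0\colon\Gamma\to\mathrm{PO}(Q)$ be a homomorphism such that $\mu(\varphi_0(\gamma))\geq c|\gamma|_\Gamma-C$ for all $\gamma\in\Gamma$.
\begin{enumerate}
\item Any two distinct limit subspaces of $\varphi_0(\Gamma)$ intersect in $\{0\}$.
\item There are $c_1,C_1>0$ such that $\mu(\varphi(\gamma))\geq c_1|\gamma|_\Gamma-C_1$ for all $\gamma\in\Gamma$ and all homomorphisms $\varphi$ in a neighborhood of $\varphi_0$.
\end{enumerate}
\end{Fact}

Let $X_\Gamma$ be compact. By Fact~\ref{sharp}, we can choose a neighborhood $\mathcal U$ of the inclusion on which the inequality of Fact~\ref{anosov}(2) holds. For $\varphi\in\mathcal U$, let $\Gamma_\varphi\subset\OO(Q)$ be the full preimage of the image of $\varphi(\Gamma)$ in $\mathrm{PO}(Q)$. We verify the hypotheses of Theorem~\ref{thmB} for $\Gamma_\varphi$.

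Suppose that the word length is defined by $N$ generators. At most $(2N)^j$ elements have length $j$, so
\[
\delta(\Gamma_\varphi)\leq\delta_0:=c_1^{-1}\log(2N).
\]
Next, take a limit subspace $U$ of $\Gamma_\varphi$ and a non-zero vector $w\in U$. The form $Q$ is non-degenerate and indefinite on $w^\perp/\R w$, so this space is spanned by isotropic vectors. Hence there is an isotropic vector $w'\in w^\perp$ outside $U$. The isotropic plane $\R w+\R w'$ is not contained in $U$. By Fact~\ref{anosov}(1) applied to $\varphi$, no other limit subspace contains $w$. So this plane is admissible.

By Theorem~\ref{thmB}, every element of
\[
\Sigma:=\{\lambda_\ell\mid\ell>\delta_0+n+2,\ \ell\equiv p\ (\mathrm{mod}\ 2)\}
\]
has infinite multiplicity on $\Gamma_\varphi\backslash\HH^{p,q}$, for all $\varphi\in\mathcal U$. Pulling eigenfunctions back by the finite covering $X_{\varphi(\Gamma)}\to\Gamma_\varphi\backslash\HH^{p,q}$, we see that $\Sigma$ is stable with infinite multiplicity. Finally, the functions $u_{W,R}$ of Proposition~\ref{packets} are even for these $\ell$, and non-zero for large $R$, so $\Sigma\subset\mathrm{Spec}_d(X)$. This proves Theorem~\ref{thmC}. \qed

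\end{document}
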